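# Existence and Multiplicity of Advective Eigenvalues in Mixed Phase Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-period advection–diffusion operator of an area-preserving map at large Péclet number $\mathrm{Pe}=1/D$. Amey, Sundaram and Poje observed numerically that the core of an elliptic island carries ladders of advective modes. They also estimated that $O(\mathrm{Pe}^{1/2})$ modes decay more slowly than a fixed rate. We prove three results for every smooth map with a nonresonant elliptic fixed point of nonzero twist, including the standard map at $K=1.7$. Nothing is assumed about the rest of phase space. First, for most small $D$ there are true eigenvalues within $O(\sqrt D)$ of each core phase. One of them matches each rung of an explicit complex ladder, unless that window holds at least of order $\log\mathrm{Pe}$ eigenvalues. Second, the ladder bounds the partial sums of the true decay rates, averaged over $D$, with its exact constant. Third, for most $D$ every sector of spectral phase contains at least $c\,\mathrm{Pe}^{2/3}$ eigenvalues slower than a fixed rate, which disproves the $\mathrm{Pe}^{1/2}$ estimate. The proofs continue $D$ to imaginary values, where the core becomes a confining well.

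## I. Introduction

A scalar stirred by a time-periodic flow relaxes at rates set by the eigenvalues of the one-period advection–diffusion operator. When diffusion is weak, these eigenvalues reflect the geometry of particle paths, which matters in applications from microfluidics to ocean transport [2].

For integrable flows the connection is well understood. Bajer, Bassom and Gilbert showed that a scalar survives at the centre of a vortex for a time of order $\mathrm{Pe}^{1/2}$ [3]. Giona et al. traced the corresponding spectral branch to an imaginary potential [4], and Vukadinovic et al. analysed it rigorously for radial flows [5]. Albritton and Beekie recently obtained the full complex-oscillator ladder at the critical points of a shear flow [6]. All of these arguments separate variables.

For mixed phase spaces, information on individual modes has come from computation. Slow eigenfunctions localize on islands [7,8], their decay rates can be nearly degenerate [9], and the slow spectrum of the chaotic component has been studied with Ulam matrices [10].

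Amey, Sundaram and Poje [1] classified the leading modes of the standard map up to $\mathrm{Pe}=10^7$. Besides diffusive and hybrid modes, they found advective ladders at the island core, with $\gamma\sim\sqrt{Dq}\,k$ for azimuthal index $q$ and radial index $k$. They concluded that the diffusive and advective families each supply $O(\mathrm{Pe}^{1/2})$ modes below a fixed decay rate.

To our knowledge, the existence of the advective eigenvalues has not been proved for a non-integrable map. Approximate eigenfunctions at the core do not settle the question, because the operator is not normal. For example, coupling an eigenvalue $a$ with strength $\varepsilon$ to a nilpotent block of size $N$ gives $(\lambda-a)\lambda^N=\varepsilon^2$. For $0<|a|<1$ and large $N$, this has no root near $a$. The chaotic sea and the secondary islands form a large block about which almost nothing is known.

In this work we avoid any analysis of that block by making the diffusivity complex. At $D=is$ the operator is unitary, so errors accumulate only linearly in time. Dispersion and shear then trap states at the core for longer than any prescribed power of $1/s$. Potential theory carries this information back to real $D$.

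Several ingredients have precedents. Complex rotation of the oscillator is classical [11], as is the passage from long-lived quasimodes to spectrum [12]. Subharmonicity of spectral quantities goes back to Vesentini [13], and Christiansen and Hislop used it to count scattering resonances [14]. Our normal form is a variant of the quantum Birkhoff normal form [15].

## II. Model and Spectral Formulation

Let $f$ be a smooth area-preserving diffeomorphism of $\mathbb T^2=[0,2\pi)^2$. On $L^2(\mathbb T^2)$ define

$$
U_D=e^{D\Delta}P,\qquad P\rho=\rho\circ f^{-1}. \tag{1}
$$

The operator computed in Ref. [1] is (1) for the standard map

$$
f(x,y)=\bigl(x+y,\;y-K\sin(x+y)\bigr). \tag{2}
$$

For $\operatorname{Re}D>0$, $U_D$ is a holomorphic family of trace-class contractions, with

$$
\|U_D\|_1\le C\,(1+1/\operatorname{Re}D).
$$

Its only eigenvalue of modulus one is $1$. For imaginary $D$ it is unitary.

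An eigenvalue $\lambda\ne0$ has decay rate $\gamma=-\log|\lambda|$ and phase $\arg\lambda$. Eigenvalues are counted with algebraic multiplicity. For an arc $J$ of the unit circle, let $\gamma^J_1(D)\le\gamma^J_2(D)\le\cdots$ be the decay rates of those with phase in $J$, padded with $+\infty$ if necessary. Let $\mathcal N_J(\gamma,D)$ count those with rate at most $\gamma$.

For real $D$, the singular values of $U_D$ are $e^{-D|\xi|^2}$, $\xi\in\mathbb Z^2$. Weyl's product inequality therefore gives, for every $J$,

$$
\mathcal N_J(\gamma,D)\le 1+C\gamma/D. \tag{3}
$$

## III. Phase-Space Structure of the Island Core

We assume that $f$ has an elliptic fixed point with multipliers $e^{\pm i\omega}$, where $\omega/2\pi$ is irrational. Birkhoff's theorem [16] gives, for each $M'$, area-preserving local coordinates $Y$ with the following property. Up to $O(|Y|^{M'})$, the map is rotation through a polynomial angle

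$$
\Omega(I)=\omega+\beta I+\cdots,\qquad I=|Y|^2/2 .
$$

Our only other assumption is $\beta\neq0$. After a reflection of $Y$, which changes the sign of $\omega$, we may take $\beta>0$. In these coordinates $\Delta=\nabla_Y\cdot\mathsf a(Y)\nabla_Y$, and we set $\kappa=\frac12\operatorname{tr}\mathsf a(0)$.

Formal averaging over the rotation reduces $U_D$, on the angular harmonic $q\ge1$, to $e^{-iq\omega}\exp(\kappa D\Delta_Y-iq\beta I)$. This complex oscillator has eigenvalues

$$
\lambda_{q,k}(D)=e^{-iq\omega-(1+i)\Gamma_{q,k}\sqrt D},\qquad
\Gamma_{q,k}=\sqrt{\kappa\beta q}\,(2k+q+1),\quad k\ge0. \tag{4}
$$

Negative harmonics give the complex conjugates. For now, (4) is only a definition.

For the standard map with $0<K<4$, Appendix B gives

$$
\omega=-\arccos(1-K/2),\qquad \beta=\frac1{2(4-K)},\qquad \kappa=\frac{1+K}{\sqrt{K(4-K)}}. \tag{5}
$$

The assumptions hold for all but countably many such $K$. They hold at $K=1.7$, where $\Gamma_{q,k}\approx0.545\sqrt q\,(2k+q+1)$.

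## IV. Global Structure of the Advective Spectrum

The first result locates true eigenvalues.

**Theorem 1 (location).** There is an absolute constant $c>0$ with the following property. Given $q\ge1$, $k\ge0$ and $\epsilon>0$, there is $L$ such that, for all small $s$ and all $D\in[s,2s]$ outside a set of measure $\epsilon s$, the disc

$$
|\lambda-e^{-iq\omega}|\le L\sqrt s
$$

contains at least one eigenvalue of $U_D$. Its eigenvalues $\lambda_1,\dots,\lambda_m$ satisfy

$$
\prod_{j=1}^m\frac{|\lambda_j-\lambda_{q,k}(D)|}{2L\sqrt s}\le s^{c}. \tag{6}
$$

Thus some eigenvalue lies within $2Ls^{1/2+c/m}$ of $\lambda_{q,k}(D)$. Whenever $m=o(\log\mathrm{Pe})$, this gives the ladder (4) with error $o(\sqrt D)$, in both decay rate and phase.

The alternative is a crowded disc, which is atypical among phases. By (3), disjoint discs of this size placed around the unit circle hold $O(L^2)$ eigenvalues on average.

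The second result holds whether or not the disc is crowded. It uses the probability density

$$
\varpi(t)=\frac{4\sqrt2}{\pi}\,\frac{t^{3/2}}{(1+t^2)^2},\qquad t>0.
$$

**Theorem 2 (decay rates).** Fix $q\ge1$, $m\ge1$ and $\Theta>0$. Let $J$ be the arc centred at $e^{-iq\omega}$ with half-length $\eta(s)\le\pi/2$, where $\eta/\sqrt s\to\infty$. Then

$$
\limsup_{s\to0}\int_0^\infty\sum_{j=1}^m\min\Bigl\{\frac{\gamma_j^J(st)}{\sqrt{st}},\Theta\Bigr\}\,\varpi(t)\,dt\;\le\;\sum_{k=0}^{m-1}\Gamma_{q,k}. \tag{7}
$$

For large $\Theta$, the ladder itself gives equality. In this averaged sense, the rest of phase space can slow the decay near a core phase but cannot accelerate it.

The third result counts slow modes.

**Theorem 3 (multiplicity).** For every arc $J$ and every $\epsilon>0$ there are $c,C>0$ such that, for small $s$ and $C\sqrt s\le\gamma\le1$,

$$
\mathcal N_J(\gamma,D)\ge c\,(\gamma^2/D)^{2/3} \tag{8}
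$$

for all $D\in[s,2s]$ outside a set of measure $\epsilon s$.

At fixed $\gamma$ there are therefore at least $c\,\mathrm{Pe}^{2/3}$ slow modes. This remains true in arcs that avoid the phases $0,\pm\pi/3,\pm2\pi/3,\pi$ of the diffusive ladders in Ref. [1].

Equation (4) explains the exponent. A single ladder does contribute about $\mathrm{Pe}^{1/2}$ modes. However, the $q$th ladder starts at $\gamma\sim q^{3/2}\sqrt D$, so about $\mathrm{Pe}^{1/3}$ ladders participate. A typical one contributes about $\mathrm{Pe}^{1/3}$ modes.

## V. Continuation to Imaginary Diffusivity

### A. Trapped states

At $D=is$, the oscillator of Sec. III has the real, confining Hamiltonian $-s\kappa\Delta_Y+q\beta I$. The next lemma, proved in Appendix A, shows that its bound states survive in the full map.

**Lemma 1.** Fix $M$, and let $s$ be small.

(a) For each integer $1\le Q\le s^{-1/3}$ there are smooth unit vectors $u_{q,k}$ and numbers $z_{q,k}$ of modulus one, indexed by $Q\le q\le2Q$ and $0\le k<Q$. The vectors are orthogonal up to $O(s^M)$ and satisfy, uniformly in $Q$,

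$$
\|(U_{is}-z_{q,k})u_{q,k}\|=O(s^M),\qquad
|z_{q,k}-e^{-iq\omega}|+s\|\Delta u_{q,k}\|\le C\sqrt s\,Q^{3/2}.
$$

(b) For fixed $q$ and any fixed finite range of $k$, there are states with these properties (with $Q=q$) such that

$$
z_{q,k}=\lambda_{q,k}(is)+O(s^{5/8}),\qquad
s\|\nabla u_{q,k}\|^2=(1+o(1))\,\Gamma_{q,k}\sqrt{s/2}.
$$

### B. Long times and eigenvalues

A high power of a trace-class operator controls its eigenvalues, however non-normal the operator is. Write $\sigma_j$ for the $j$th singular value.

**Lemma 2.** If $T$ is a trace-class contraction with eigenvalues $|t_1|\ge|t_2|\ge\cdots$, padded with zeros, then

$$
\sigma_j(T^n)^{1/n}\le|t_j|+C\delta,\qquad \delta=(\|T\|_1/n)^{1/2}.
$$

*Proof.* We may assume $0<\delta\le1$. Take an invariant subspace carrying the nonzero eigenvalues among $t_1,\dots,t_{j-1}$, and let $T'$ be the compression of $T$ to its orthogonal complement. Then $T'$ has spectral radius $|t_j|$. Also $T^n-T'^n$ has rank less than $j$, so $\sigma_j(T^n)\le\|T'^n\|$.

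We use the bound [17, Theorem V.5.1]

$$
\|(1-zT')^{-1}\|\le\frac{\prod_i\bigl(1+|z|\sigma_i(T')\bigr)}{|\det(1-zT')|}.
$$

On the circle $|z|=1/(|t_j|+\delta)$, the numerator is at most $e^{\|T\|_1/\delta}$. Each eigenvalue $t$ of $T'$ satisfies $|1-zt|\ge e^{-|t|/\delta}$, so the denominator is at least $e^{-\|T\|_1/\delta}$. Cauchy's estimate gives

$$
\|T'^n\|\le(|t_j|+\delta)^n e^{2\|T\|_1/\delta}=\bigl((|t_j|+\delta)e^{2\delta}\bigr)^n. \qquad\square
$$

### C. A superharmonic bound on the decay rates

From now on, $M$ is a sufficiently large absolute constant and $d=s^{M/2}$.

**Proposition 3.** Let $J$ be an arc of half-length $\eta\in[s,\pi/2]$, and let $0<\tau\le\eta$. Let $u_1,\dots,u_m$ be states from one family in Lemma 1, whose phases $\arg z_j$ lie within $\eta/4$ of the centre of $J$. Then there is a superharmonic function $v\ge0$ on $\operatorname{Re}D>0$ such that

$$
\sum_{j=1}^m\min\{\gamma_j^J(D),\tau/2\}\le v(D)+s^2\qquad(\operatorname{Re}D\ge s^4), \tag{9}
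$$

and

$$
v(d+is)\le d\,\mathcal K,\qquad \mathcal K=1+\Bigl(1+\frac{C\tau}{\eta}\Bigr)\sum_{j=1}^m\|\nabla u_j\|^2. \tag{10}
$$

*Proof.* We first build a filter that damps phases outside $J$. Fix a smooth function $0\le\chi\le1$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. Let $\theta_J$ be the centre of $J$. Take $g$ holomorphic in the unit disc with

$$
\operatorname{Re}g(e^{i\theta})=\tau\chi\bigl((\theta-\theta_J)/\eta\bigr),\qquad|\theta-\theta_J|\le\pi,
$$

and put $\phi(\lambda)=\lambda e^{-g(\lambda)}$. This function has three properties.

1. We have $|\phi(\lambda)|\le|\lambda|$. If $\arg\lambda\notin J$, then $J$ has harmonic measure at most $\frac12$ from $\lambda$, so $|\phi(\lambda)|\le e^{-\tau/2}$.
2. We have $|\phi(z_j)|=1$. Differentiating the Poisson integral gives $\operatorname{Re}[z_j\phi'(z_j)/\phi(z_j)]=1+O(\tau/\eta)$.
3. On the closed disc, $\phi'$ and $\phi''$ are bounded by a fixed power of $1/s$.

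Take $n=\lceil s^{-12}\rceil$ and $\psi=\phi^n$, and define

$$
v(D)=-\frac1n\log\bigl\|\wedge^m\psi(U_D)\bigr\|=-\frac1n\sum_{j=1}^m\log\sigma_j\bigl(\psi(U_D)\bigr).
$$

Von Neumann's inequality states that $\|F(T)\|\le\sup_{|\lambda|\le1}|F(\lambda)|$ for a Hilbert-space contraction $T$ and any $F$ holomorphic in the disc and continuous on its closure. It gives $v\ge0$ and $\|\phi(U_D)\|_1\le\|U_D\|_1$. The logarithm of the norm of a holomorphic operator function is subharmonic, so $v$ is superharmonic.

For $\operatorname{Re}D\ge s^4$, apply Lemma 2 to $T=\phi(U_D)$, with $\delta\le Cs^4$. By spectral mapping and property 1,

$$
\min\{\gamma_j^J,\tau/2\}\le\min\{-\log|t_j|,1\}\le-\tfrac1n\log\sigma_j(T^n)+Cs^4.
$$

Summing over $j\le m\le s^{-1}$ proves (9).

For (10), put $U=e^{d\Delta}U_{is}$. In the rest of the proof, $C_0$ denotes exponents independent of $M$. By Lemma 1, both $(U-z_j)u_j$ and $(U-z_j)^*u_j$ have norm $O(d/s)$. Moreover,

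$$
\langle(U-z_j)u_j,u_j\rangle=-z_jd\,\|\nabla u_j\|^2+O(d^2/s^2).
$$

Write

$$
\psi(\lambda)=\psi(z_j)+\psi'(z_j)(\lambda-z_j)+(\lambda-z_j)^2\psi_2(\lambda).
$$

Here $|\psi_2|\le\sup|\psi''|\le s^{-C_0}$, and von Neumann's inequality gives the same bound for $\psi_2(U)$. Hence the matrix $\langle\psi(U)u_j,u_i\rangle/\psi(z_j)$ has off-diagonal entries $O(ds^{-C_0})$ and diagonal entries

$$
1-nd\,\frac{z_j\phi'(z_j)}{\phi(z_j)}\|\nabla u_j\|^2+O(d^2s^{-C_0}).
$$

The off-diagonal entries affect the determinant only at order $d^2s^{-C_0}$. The modulus of the determinant is at most $\|\wedge^m\psi(U)\|$ times the Gram determinant of the $u_j$, which is $1+O(md^2)$. Taking logarithms and using property 2 gives (10), once $M$ is large enough. $\square$

## VI. Geometric Prediction of Decay Rates, Multiplicity and Location

A nonnegative superharmonic function dominates its harmonic-measure average over any part of the boundary of a subdomain [18]. We apply this in the first quadrant.

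The map $D\mapsto D^2$ shows that harmonic measure from $d+is$ has density

$$
\frac{4\,d\,s\,x}{\pi\,|x^2-(d+is)^2|^2}
$$

on the positive real axis. Since $d\ll s$, (10) yields

$$
\frac4\pi\int_0^\infty\frac{t\,v(st)}{(1+t^2)^2}\,dt\le(1+o(1))\,s\,\mathcal K. \tag{11}
$$

### A. Decay rates: proof of Theorem 2

Use the states $u_{q,0},\dots,u_{q,m-1}$ of Lemma 1(b). Take $\tau=(\eta\sqrt s)^{1/2}$, so that $\sqrt s\ll\tau\ll\eta$. Then

$$
s\mathcal K=(1+o(1))\sqrt{s/2}\,\sum_{k<m}\Gamma_{q,k},
$$

and (11) becomes

$$
\int_0^\infty\frac{v(st)}{\sqrt{st}}\,\varpi(t)\,dt\le\sum_{k<m}\Gamma_{q,k}+o(1).
$$

On a fixed compact interval of $t>0$ we have $\Theta\sqrt{st}\le\tau/2$ for small $s$. There, (9) bounds the sum in (7) by $v(st)/\sqrt{st}+o(1)$. Elsewhere the sum is at most $m\Theta$. Letting $s\to0$ and then enlarging the interval proves (7). $\square$

### B. Multiplicity: proof of Theorem 3

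Shrink $J$ so that $\eta\le\pi/2$, and take $\tau=\eta$. For a large constant $b$, let

$$
Q=\Bigl\lfloor\bigl(\gamma/(b\sqrt s)\bigr)^{2/3}\Bigr\rfloor .
$$

Once $b$ is fixed, $Q$ is large provided the constant $C$ in the theorem is large.

By equidistribution of $q\omega$, at least $c_JQ$ integers $q\in[Q,2Q]$ have $-q\omega$ within $\eta/8$ of the centre of $J$. Since $\sqrt s\,Q^{3/2}\le\gamma/b$, Lemma 1(a) supplies $m\ge c_JQ^2$ admissible states for Proposition 3.

These states have $s\mathcal K\le Cm\gamma/b$. By (11) and Markov's inequality,

$$
v(D)+s^2\le\frac{Cm\gamma}{\epsilon b}
$$

for $D\in[s,2s]$ outside a set of measure $\epsilon s$.

Choose $b$, depending on $J$ and $\epsilon$, so that the right side is less than $\frac m2\min\{\gamma,\tau/2\}$ for all $\gamma\le1$. Then (9) forces at least $m/2$ of the rates $\gamma_j^J(D)$ below $\gamma$. This is (8). $\square$

### C. Location: proof of Theorem 1

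Introduce

$$
w=D/s,\qquad \zeta=(1-\lambda e^{iq\omega})/\sqrt s,\qquad r=s^{1/8},
$$

and let $\mathcal D=\{|w|<4,\ \operatorname{Re}w>0\}$. Every eigenvalue has $\operatorname{Re}\zeta>0$. The ladder value $\lambda_{q,k}(sw)$ corresponds to a holomorphic function

$$
\zeta_0(w)=(1+i)\Gamma_{q,k}\sqrt w+O(\sqrt s).
$$

#### 1. Eigenvalues near the imaginary axis

Fix $t\in[1,2]$. Apply Proposition 3 at $ist$ to the single state $u_{q,k}$. Centre $J$ at $z_{q,k}$ and take $\tau=\eta=br\sqrt s$. Then $v(d+ist)\le Cd/\sqrt s$, with $C$ independent of $b$.

Consider half-discs of radius $\varrho\in[sr,3sr]$ centred at $ist$. By reflection of the Poisson kernel, harmonic measure from $d+ist$ has angular density at least $d\cos\alpha/(\pi\varrho)$ on the semicircle. Here $\alpha$ is measured from the horizontal. Integrating over $\varrho$ shows that $v(sw)$ has mean at most $Cr\sqrt s$ on the box

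$$
r\le\operatorname{Re}w\le2r,\qquad|\operatorname{Im}w-t|\le r.
$$

For large fixed $b$, (9) gives $\gamma_1^J<\tau/2$ on at least half of this box. By Lemma 1(b), the corresponding eigenvalue satisfies

$$
|\zeta-\zeta_0(w)|\le C_1r,\qquad\operatorname{Re}\zeta\le C_1r. \tag{12}
$$

Now tile the strip

$$
\mathcal R=\{r\le\operatorname{Re}w\le2r,\ 1\le\operatorname{Im}w\le2\}
$$

with such boxes. An eigenvalue obeying (12) then exists for all $w$ in a subset of $\mathcal R$ of area at least $r/4$.

#### 2. Green's formula on the spectral curve

Take $L\ge2\sup_{\mathcal D}|\zeta_0|+2C_1$, and define

$$
h=\min\Bigl\{\log\frac{2L}{|\zeta-\zeta_0(w)|},\ \log\frac1r\Bigr\},\qquad
\Sigma(w)=\sum_{|\zeta_j(w)|\le L}h\bigl(w,\zeta_j(w)\bigr).
$$

The sum runs over eigenvalues. Its terms are nonnegative, and $\Sigma$ is upper semicontinuous. The inequality $\Sigma\ge c_0\log(1/r)$ implies that the disc is nonempty and that (6) holds with $c=c_0/8$.

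Suppose instead that $\Sigma<c_0\log(1/r)$ on a compact set $E\subset[1,2]$ of measure $\epsilon$. Mollify normalized Lebesgue measure on $E$ to obtain a smooth probability density $\nu$ in the plane. Mollify so slightly that the inequality persists on the support of $\nu$.

Let $G$ solve $-\Delta G=\nu$ in $\mathcal D$, with zero boundary values. Since the logarithm is integrable, $0\le G\le G_0$, where $G_0$ depends only on $\epsilon$. Reflection across the imaginary axis and Hopf's lemma give

$$
G\asymp r,\qquad|\nabla G|\asymp1\qquad\text{on }\mathcal R,
$$

with absolute constants.

Define

$$
F(y)=\sqrt{y^2+r^2}-r-r^2,\qquad
\Lambda(\zeta)=\frac{2G_0}{\pi}\arg\frac{L+i\zeta}{L-i\zeta},
$$

and put $\Psi=F(G(w))-\Lambda(\zeta)$.

The function $F$ is convex. For $y\ge0$ it satisfies $F(y)<y$ and $0\le F'(y)\le1$. On $\mathcal R$ we have $F(G)\asymp r$ and $F''(G)\asymp1/r$.

The function $\Lambda$ is positive and harmonic for $\operatorname{Re}\zeta>0$. It is at least $G_0$ when $|\zeta|\ge L$, and at most $CG_0\operatorname{Re}\zeta/L$ when $|\zeta|\le L/2$. We enlarge $L$, depending on $\epsilon$, so that $\Psi>0$ at every point of (12) with $w\in\mathcal R$.

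Let $X$ be the normalization of the analytic curve

$$
\det(1-U_{sw}/\lambda)=0,\qquad w\in\mathcal D,\quad|\zeta|<2L,
$$

with components counted by multiplicity. It is a Riemann surface on which $w$ and $\zeta$ are holomorphic. On $X$, the function $h$ is continuous and superharmonic, $\Lambda$ is harmonic, and $\Psi$ is smooth.

The positive part $\Psi_+$ has compact support, contained in $|\zeta|<L$, where $h\ge0$. Green's formula and Kato's inequality $\Delta\Psi_+\ge\mathbf 1_{\Psi>0}\Delta\Psi$ give

$$
0\ge\int_X\Psi_+\,\Delta h\ge\int_{\Psi>0}h\,\Delta\Psi
=\int_{\mathcal D}\ \sum_{j:\,\Psi>0}h\,\bigl[F''(G)|\nabla G|^2-F'(G)\,\nu\bigr]\,dA(w).
$$

The first term in the bracket is nonnegative everywhere. At the points (12) it is of order $1/r$, and $h=\log(1/r)$. Those points cover area at least $r/4$, so the first term contributes at least $c_1\log(1/r)$, with $c_1$ absolute.

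The second term contributes at most $\int\Sigma\,\nu\,dA<c_0\log(1/r)$ in absolute value. Taking $c_0=c_1$ gives a contradiction. Hence the exceptional set of $w\in[1,2]$ has measure at most $\epsilon$. $\square$

## VII. Conclusions

One elliptic core forces advective eigenvalues into the spectrum of the full operator, whatever the surrounding dynamics. Three local numbers, $\omega$, $\beta$ and $\kappa$, fix their phases and bound their averaged decay rates. The ladder (4) supplies the constant missing from $\gamma\sim\sqrt{Dq}\,k$ and replaces $k$ by $2k+q+1$. It also predicts a phase drift equal in size to the decay rate, in the direction seen in Ref. [1].

The mode count changes the picture of finite-time dynamics. For most $D$, the number of eigenvalues slower than a fixed rate lies between $c\,\mathrm{Pe}^{2/3}$ and $C\,\mathrm{Pe}$. Families of size $O(\mathrm{Pe}^{1/2})$ therefore make up a vanishing fraction of the slow spectrum.

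Several questions remain open. We have not removed the exceptional diffusivities in Theorems 1 and 3. We have not excluded a crowded disc in Theorem 1, so the asymptotics of individual eigenvalues are conditional on that count. The theorems do not establish localization of the eigenfunctions, and they do not address the diffusive or hybrid families.

## References

1. C. Amey, B. Sundaram and A. C. Poje, "Semiclassical structure of the advection–diffusion spectrum in mixed phase spaces," arXiv:2602.04730 (2026).
2. H. Aref et al., Rev. Mod. Phys. **89**, 025007 (2017).
3. K. Bajer, A. P. Bassom and A. D. Gilbert, J. Fluid Mech. **437**, 395 (2001).
4. M. Giona, S. Cerbelli and V. Vitacolonna, J. Fluid Mech. **513**, 221 (2004).
5. J. Vukadinovic, E. Dedits, A. C. Poje and T. Schäfer, Physica D **310**, 1 (2015).
6. D. Albritton and R. Beekie, arXiv:2511.18536 (2025).
7. J. Weber, F. Haake and P. Šeba, Phys. Rev. Lett. **85**, 3620 (2000).
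8. O. Gorodetskyi, M. Giona and P. D. Anderson, Phys. Fluids **24**, 073603 (2012).
9. O. V. Popovych, A. Pikovsky and B. Eckhardt, Phys. Rev. E **75**, 036308 (2007).
10. K. M. Frahm and D. L. Shepelyansky, arXiv:1004.1349 (2010).
11. E. B. Davies, Proc. R. Soc. London A **455**, 585 (1999).
12. S.-H. Tang and M. Zworski, Math. Res. Lett. **5**, 261 (1998).
13. E. Vesentini, Boll. Un. Mat. Ital. (4) **1**, 427 (1968).
14. T. Christiansen, arXiv:math/0408183; T. Christiansen and P. D. Hislop, arXiv:math-ph/0505065.
15. L. Charles and S. Vũ Ngọc, Duke Math. J. **143**, 463 (2008).
16. C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971).
17. I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators* (AMS, 1969).
18. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

## Appendix A: Construction of the Trapped States

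### Scaling

Use Birkhoff coordinates of order $M'=6M+3$, and set

$$
\hbar=1/Q,\qquad\mu=(sQ)^{1/4},\qquad Y=\mu y,\qquad p=-i\hbar\nabla_y,\qquad\ell=y_1p_2-y_2p_1.
$$

Then $\mu\le s^{1/6}$ and $\mu^2/\hbar=\sqrt s\,Q^{3/2}\le1$. All constants below are uniform in $\hbar$.

Write $\mathcal E(X)=e^{-iX/\hbar}$ and $R=\mathcal E(\omega\ell)$. Formally, $U_{is}=\mathcal E(A)\mathcal E(B)R$, where

$$
A=\mu^2\,p\cdot\mathsf a(\mu y)\,p,\qquad B=\bigl(\Omega(\mu^2|y|^2/2)-\omega\bigr)\ell.
$$

Let $\mathfrak g$ consist of the symmetric polynomial operators in $y,p$ whose coefficients are polynomials in $\hbar$. It is a Lie algebra under $\frac i\hbar[\cdot,\cdot]$. Taylor expansion places $A$ and $B$ in $\mu^2\mathfrak g[[\mu]]$.

### Formal normal form

We seek $S,H\in\mu^2\mathfrak g[[\mu]]$ with $[H,\ell]=0$ and

$$
\mathcal E(-S)\,\mathcal E(A)\,\mathcal E(B)\,\mathcal E(RSR^{-1})=\mathcal E(H), \tag{A1}
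$$

in the sense of the Baker–Campbell–Hausdorff (BCH) series. At order $\mu^j$ this reads

$$
H_j=F_j+RS_jR^{-1}-S_j,
$$

where $F_j\in\mathfrak g$ is determined by $A$, $B$ and the lower-order terms of $S$.

Decompose $F_j$ into finitely many components with $[\ell,F_{j,n}]=n\hbar F_{j,n}$. Because $\omega/2\pi$ is irrational, a solution is

$$
H_j=F_{j,0},\qquad S_j=\sum_{n\ne0}\frac{F_{j,n}}{1-e^{-in\omega}}.
$$

The leading term is

$$
H_2=\kappa|p|^2+\tfrac12\beta|y|^2\ell.
$$

From now on, all series are truncated at order $M'$.

### Remainder estimates

Put $N=1+|y|^2+|p|^2$ and $\|\xi\|_m=\|N^{m/2}\xi\|$. Call an operator $O(\mu^j)$ if, for each $m$, it has norm at most $C_m\mu^j$ from some $\|\cdot\|_{m'}$ to $\|\cdot\|_m$.

Let $\Pi$ be the spectral projector onto $N\le\mu^{-\delta}$, and write $\hat X=\Pi X\Pi$. Choose $\delta>0$ so small that each of the finitely many polynomial coefficients that occur has norm at most $C\mu^{-1/2}$ after this compression. Then $X-\hat X=O(\mu^j)$ for every $j$.

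A polynomial is a finite sum of terms that shift $N$ by fixed multiples of $\hbar$. Hence

$$
\|N^{m/2}\hat XN^{-m/2}-\hat X\|\le C_m\hbar\|\hat X\|. \tag{A2}
$$

By Gronwall's inequality, $\mathcal E(t\hat X)$ is uniformly bounded in every $\|\cdot\|_m$ for $|t|\le1$ and for each of our series $X$. Taylor's formula in $t$ then shows that $\mathcal E(t\hat X)Z\mathcal E(-t\hat X)$ equals its truncated Lie series up to $O(\mu^{M'})$, for polynomial $Z$.

Let $W(t)$ be the truncated BCH series of $tX$ and $tZ$. The operators $\mathcal E(t\hat X)\mathcal E(t\hat Z)$ and $\mathcal E(\hat W(t))$ solve Schrödinger equations with respective generators

$$
\hat X+\mathcal E(t\hat X)\hat Z\,\mathcal E(-t\hat X),\qquad
\int_0^1\mathcal E(\sigma\hat W)\,\partial_t\hat W\,\mathcal E(-\sigma\hat W)\,d\sigma .
$$

Their formal series agree, so they differ by $O(\mu^{M'})$. By Duhamel's formula, the two evolutions differ by $O(\mu^{M'}/\hbar)$. Applying this three times to (A1) gives

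$$
\mathcal E(\hat A)\mathcal E(\hat B)R\,\mathcal E(\hat S)=\mathcal E(\hat S)\mathcal E(\hat H)R+O(\mu^{M'-2}). \tag{A3}
$$

### Return to the torus

Let $\iota\xi=\mu^{-1}\chi_0(Y)\,\xi(Y/\mu)$, where $\chi_0$ is supported in a small coordinate disc and equals $1$ near $0$. Suppose every $\|\xi\|_m$ is bounded. Then the cutoff causes errors smaller than every power of $\mu$.

Taylor's theorem for $\mathsf a$ gives, in $L^2$,

$$
-s\Delta\,\iota\xi=\hbar^{-1}\iota\hat A\xi+O(\mu^{M'-2}). \tag{A4}
$$

Duhamel's formula therefore yields $e^{is\Delta}\iota\xi=\iota\mathcal E(\hat A)\xi+O(\mu^{M'-2})$.

Next, interpolate linearly between $f^{-1}$ and its normal form. The interpolating maps have Jacobians near $1$. Replacing $f^{-1}$ by its normal form therefore costs at most

$$
C\mu^{M'-1}\bigl\||y|^{M'}\nabla\xi\bigr\|=O(\mu^{M'-3}).
$$

The normal form acts exactly as $\mathcal E(B)R$, and Duhamel's formula allows us to replace $B$ by $\hat B$. Combining these estimates with (A3),

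$$
U_{is}\,\iota\,\mathcal E(\hat S)\xi=\iota\,\mathcal E(\hat S)\mathcal E(\hat H)R\,\xi+O(s^M). \tag{A5}
$$

### The bound states

Restrict $\mu^{-2}\hat H$ to the range of $\Pi$ and to the sector $\ell=\hbar q\in[1,2]$. The result is a Hermitian matrix within $C\mu^{1/2}$ of $\hat H_2$. On this sector $H_2$ is quadratic and satisfies

$$
c(N-1)\le H_2\le CN.
$$

The lowest $Q$ eigenvalues of $N$ in the sector are at most $9$. By min–max, the matrix has at least $Q$ eigenvalues with $|E|\le C$.

Let $\xi$ be a corresponding unit eigenvector, and pair its equation with $N^m\xi$. The operator $N^{m/2}H_2N^{-m/2}-H_2$ is bounded on the sector, and (A2) controls the perturbation. Thus

$$
\|\xi\|_{m+1}^2\le C_m\|\xi\|_m^2,
$$

so all these norms are bounded.

Let $u$ be $\iota\mathcal E(\hat S)\xi$, normalized, and let

$$
z=e^{-iq\omega-i\mu^2E/\hbar}.
$$

The vectors $\xi$ can be chosen orthonormal, and $\mathcal E(\hat S)$ is unitary. Equations (A4) and (A5) now prove Lemma 1(a).

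For part (b), take $Q=q$, so that $\hbar$ is fixed and $\ell=1$. In this sector $H_2$ has the simple eigenvalues

$$
E_k^0=\hbar\sqrt{2\kappa\beta}\,(2k+q+1).
$$

Min–max, with projected oscillator eigenfunctions as trial functions, gives $E_k=E_k^0+O(\mu^{1/2})$. Since $\mu^2E_k^0/\hbar=\Gamma_{q,k}\sqrt{2s}$, the formula for $z_{q,k}$ follows.

By compactness and simplicity, $\xi$ converges to the oscillator eigenfunction in every $\|\cdot\|_m$, up to a phase. Rotational symmetry and the virial theorem give

$$
\langle p\cdot\mathsf a(0)p\,\xi,\xi\rangle=\kappa\|p\xi\|^2\longrightarrow E_k^0/2.
$$

Conjugation by $\mathcal E(\hat S)$ changes this expectation by $O(\mu^2)$. Equation (A4) then gives the stated value of $s\|\nabla u_{q,k}\|^2$. $\square$

## Appendix B: Local Geometry of the Standard Map

Orbits of (2) satisfy

$$
x_{n+1}-2x_n+x_{n-1}=-K\sin x_n.
$$

Linearizing at the origin gives $2\cos\omega=2-K$. If $K$ is rational and not an integer, then $2\cos\omega$ is not an algebraic integer. In that case $e^{i\omega}$ is not a root of unity, which covers $K=1.7$.

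Put $\sigma=|\sin\omega|=\frac12\sqrt{K(4-K)}$. The action of the linearized map is

$$
I=\frac{y^2+Kxy+Kx^2}{2\sigma}.
$$

Hence $\kappa=\frac12\Delta I=(1+K)/(2\sigma)$.

An orbit of small amplitude $\mathcal A$ has $I=\sigma\mathcal A^2/2$ to leading order. The recurrence has no quadratic term, and its resonant cubic term gives

$$
2-2\cos\Omega=K(1-\mathcal A^2/8)+O(\mathcal A^4).
$$

Therefore

$$
\frac{d|\Omega|}{dI}\Big|_{I=0}=-\frac{K}{8\sigma^2}=-\frac1{2(4-K)}.
$$

Choosing the orientation with $\beta>0$ gives (5).
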